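\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\overline{\omega}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
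\allowdisplaybreaks

\begin{document}
\title[Vortons in Witten's model]{Vortons in Witten's model of superconducting strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct vortons, that is, smooth stationary solutions of finite energy in the shape of a closed current-carrying vortex, in Witten's $U(1)\times U(1)$ gauge theory. If the condensate is charged and the straight string is superconducting, they exist for every frequency below the mass threshold, zero included, and every large winding number. If the condensate is neutral, cylindrically symmetric vortons exist if and only if the coupling constants satisfy an explicit inequality. In both cases we find a sequence of solutions with unbounded energy.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper deals with closed vortex lines that are kept from shrinking by a current flowing along them. The setting is Witten's model \cite{Witten}. It consists of a Higgs field $\vp$ with a gauge potential $A$, which together form the vortex, and a second complex field, which condenses in the core of the vortex and is coupled to the electromagnetic potential $(B_0,B)$. We seek stationary fields
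\begin{equation}\label{eq:stationary}
\vp(x),\quad A(x),\quad \psi(x)e^{i\omega t},\quad B(x),\quad B_0(x),\qquad x\in\R^3,\ t\in\R,
\end{equation}
with $\vp,\psi\colon\R^3\to\C$, $A,B\colon\R^3\to\R^3$ and $B_0\colon\R^3\to\R$. The scalar fields interact through
\[
V(\vp,\psi)=\frac\lambda4(1-|\vp|^2)^2+\frac\kappa4|\psi|^4+(\beta|\vp|^2-\alpha)|\psi|^2,\qquad \lambda,\kappa,\alpha,\beta>0,
\]
and the gauge couplings are $g>0$ and $q\ge0$. The condensate is called {\em charged} if $q>0$ and {\em neutral} if $q=0$. For \eqref{eq:stationary}, the field equations become
\begin{equation}\label{eq}
\begin{cases}
-(\nabla-iA)^2\vp+\big(\frac\lambda2(|\vp|^2-1)+\beta|\psi|^2\big)\vp=0,\\
-(\nabla-iqB)^2\psi+\big(\frac\kappa2|\psi|^2+\beta|\vp|^2-\alpha\big)\psi=(\omega-qB_0)^2\psi,\\
\nabla\times\nabla\times A=2g^2\im\big(\overline\vp\,(\nabla-iA)\vp\big),\\
\nabla\times\nabla\times B=2q\im\big(\overline\psi\,(\nabla-iqB)\psi\big),\\
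-\Delta B_0=2q(\omega-qB_0)|\psi|^2.
\end{cases}
\end{equation}
These are the Euler--Lagrange equations of the action $E_1-E_2$, and the energy is $E_1+E_2$, where
\begin{align*}
E_1&=\int_{\R^3}|(\nabla-iA)\vp|^2+|(\nabla-iqB)\psi|^2+\frac{|\nabla\times A|^2}{2g^2}+\frac{|\nabla\times B|^2}{2}+V(\vp,\psi)\,dx,\\
E_2&=\int_{\R^3}(\omega-qB_0)^2|\psi|^2+\frac12|\nabla B_0|^2\,dx.
\end{align*}

Two mechanisms that could balance the tension of a loop were proposed soon after \cite{Witten}, both on the basis of a thin string approximation. Copeland, Haws, Hindmarsh and Turok \cite{CHT,HHT} considered static loops supported by their current and magnetic field, called {\em springs}; see \cite{Peter} for arguments against their physical relevance. Davis and Shellard \cite{DavisShellard} considered loops that carry charge as well as current, and named them {\em vortons}. It took much longer to find such loops as solutions of the field equations, even numerically. This was done without gauge fields in \cite{LempShellard,RaduVolkov,BattyeSutcliffe}, for the gauged model by Garaud, Radu and Volkov \cite{GRV}, and for a gauged vortex with a neutral condensate by Battye and Cotterill \cite{BattyeCotterill}. The history of the problem is reviewed in \cite{RaduVolkov}.

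We are not aware of a proof that vortons exist, for any values of the parameters. The closest rigorous result known to us is due to Benci and Fortunato \cite{BFspin}, who found spinning Q-balls for the Klein--Gordon--Maxwell equations. Their model has no Higgs field $\vp$, and so their solutions contain no closed vortex. The vortex rings of Bethuel, Orlandi and Smets \cite{BOS} solve the nonrelativistic Gross--Pitaevskii equation, carry no condensate, and persist because they travel. One difficulty with \eqref{eq} is that a vortex loop is not protected by topology. It can shed its condensate and contract to a point, so one cannot expect to find it by global minimization. Moreover, the action is strongly indefinite and contains two curl-curl operators.

Our aim is to prove the existence of vortons. The starting point is an idea from the work of Mederski and Schino \cite{MS} on travelling waves for nonlinear Maxwell equations. They add to the rotations an involution that reverses the azimuthal component of a vector field. Its two eigenspaces are the transverse magnetic (TM) and the transverse electric (TE) class; see also \cite{ABDF,DAprileSiciliano}. They then use a Helmholtz decomposition and remove the indefinite part of the action by a convex minimization. We apply the involution with opposite signs to the two potentials, so that $A$ is of TM type and $B$ is of TE type. In cylindrical coordinates $(r,\theta,z)$ this gives
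\begin{equation}\label{eq:ansatz}
\vp=\phi,\qquad A=a_1\nabla r+a_2\nabla z,\qquad \psi=\sigma e^{in\theta},\qquad B=nb\,\nabla\theta,\qquad B_0=\omega h.
\end{equation}
Here $n\ge1$ is an integer, and the profiles are functions on the half-plane $\Pi:=\{(r,z):r>0\}$, all real except $\phi$. The gradient part of $A$ is absorbed in the phase of $\phi$, while $b$ and $h$ are eliminated by convex minimization. For the electrostatic potential this last step goes back to \cite{BF}.

By a {\em vorton} with frequency $\omega$ and winding number $n$ we mean a solution of \eqref{eq} of the form \eqref{eq:ansatz} that is smooth on $\R^3$, has finite energy and $\sigma\not\equiv0$, and for which $\phi$ winds around $0$ a nonzero number of times along the boundary of some square in $\Pi$. In particular, $\vp$ vanishes on a circle around the $z$-axis.

For a triple $u=(\phi,a,\sigma)$ on a planar domain we write $D:=\nabla-ia$, $\curl a:=\partial_1a_2-\partial_2a_1$ and
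\[
\cE(u):=|D\phi|^2+\frac1{2g^2}(\curl a)^2+|\nabla\sigma|^2+V(\phi,\sigma).
\]
A {\em string} is a triple in $H^1_{\rm loc}(\R^2)$ with finite tension $\cT(u):=\int_{\R^2}\cE(u)$. It has an integer degree, whose definition is recalled in Section \ref{sec:strings}. Let
\[
T:=\inf\{\cT(u):\deg u\ne0\},\qquad T_0:=\inf\{\cT(u):\deg u\neq0,\ \sigma=0\}.
\]
We use the following assumptions.
\begin{itemize}
\item[(V)] $m^2:=\beta-\alpha>0$ and $4\alpha^2<\lambda\kappa$.
\item[(S)] $T<T_0$.
\end{itemize}
Condition (V) says that $|\vp|=1$, $\psi=0$ is the only vacuum and that $\psi$ has mass $m>0$ there. Condition (S) says that the string is superconducting. It follows from Witten's bound state criterion and is compatible with (V), see Remark \ref{rem:S}. We denote by $Q(p,k)$ the open square with centre $p$ and sides of length $2k$ parallel to the axes.

\begin{Th}\label{th:charged}
Assume (V) and (S), and let $q>0$ and $|\omega|<m$. Define $R_n>1$ by
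\begin{equation}\label{eq:Rn}
q^2\,T\,R_n^2\log R_n=\pi n^2.
\end{equation}
For every $\eta>0$ there are $k$ and $n_0$ with the following property. For each $n\ge n_0$ there exist a vorton with frequency $\omega$ and winding number $n$, and a point $p_n=(r_n,0)$ with $|r_n-R_n|\le\eta R_n$, such that
\begin{equation}\label{eq:ring}
\phi\text{ has a zero in }Q(p_n,2k)\qquad\text{and}\qquad\int_{\Pi\setminus Q(p_n,k)}r\,\cE(\phi,a,\sigma)\,dr\,dz\le\eta R_n.
\end{equation}
The energy of these solutions tends to infinity with $n$.
\end{Th}

For $\omega=0$ these solutions are static, so Witten's model has springs whenever its strings are superconducting and $q>0$. In the neutral case we can decide the existence question for all parameters that satisfy (V). Put
\[
\omega_0:=\Big(\frac12\sqrt{\lambda\kappa}-\alpha\Big)^{1/2},
\]
and note that $\omega_0<m$ if and only if $4\beta^2>\lambda\kappa$.

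\begin{Th}\label{th:neutral}
Assume (V) and let $q=0$. Then vortons exist if and only if $4\beta^2>\lambda\kappa$.

More precisely, let $4\beta^2>\lambda\kappa$, $\bom\in(\omega_0,m)$ and $R_n:=n$. There is $C>0$, and for every $\eta>0$ there are $k$ and $n_0$, such that for each $n\ge n_0$ there exists a vorton with winding number $n$ and frequency in $(\omega_0,\bom]$ that satisfies \eqref{eq:ring} for some $p_n=(r_n,0)$ with $n<r_n\le Cn$. The energy of these solutions tends to infinity with $n$.
\end{Th}

We obtain the solutions by a local minimization in the spirit of Kohn and Sternberg \cite{KohnSternberg}, combined with Lions' concentration-compactness method \cite{Lions}. No uniqueness, radial symmetry or nondegeneracy of the straight string is needed. Formula \eqref{eq:Rn} expresses the balance between tension and self-inductance that underlies the heuristic picture of a spring. In Theorem \ref{th:neutral}, the comparison configurations have a core filled with Q-matter in the sense of Coleman \cite{Coleman}.

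Section \ref{sec:varsetting} contains the Helmholtz decomposition, the convex reduction and the symmetry argument. Straight strings are studied in Section \ref{sec:strings}. In Section \ref{sec:vortons} we bend them into rings and prove both theorems.

\section{Variational setting}\label{sec:varsetting}

Condition (V) is assumed from now on. We write $\lesssim$ for an inequality up to a constant factor, and $|\cdot|_p$ for the $L^p$-norm. Integrals over planar sets are taken with respect to the two-dimensional Lebesgue measure. A {\em triple} $u=(\phi,a,\sigma)$ always has components in $H^1_{\rm loc}$, and $u_n\weakto u$ means weak convergence in $H^1_{\rm loc}$. Integrals of $\cE$ are lower semicontinuous under this convergence. They are invariant under the gauge transformations $u\mapsto(e^{-i\xi}\phi,a-\nabla\xi,\sigma)$, $\xi\in H^2_{\rm loc}$. Recall also the diamagnetic inequality $|\nabla|\phi||\le|D\phi|$.

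With $Y:=1-|\phi|^2$ we have
\begin{equation}\label{eq:Vid}
V=\frac\lambda4Y^2-\alpha Y\sigma^2+\frac\kappa4\sigma^4+m^2|\phi|^2\sigma^2=\frac\lambda4Y^2-\beta Y\sigma^2+\frac\kappa4\sigma^4+m^2\sigma^2.
\end{equation}
Since $4\alpha^2<\lambda\kappa$ and $\sigma^2=|\phi|^2\sigma^2+Y\sigma^2$, it follows that
\begin{equation}\label{eq:Vest}
Y^2+\sigma^2+\sigma^4\lesssim V\lesssim Y^2+\sigma^2+\sigma^4,\qquad V\ge m^2\sigma^2-\frac{\beta^2}{\lambda}\sigma^4.
\end{equation}
For a triple on $\Pi$ and $\Omega\subset\Pi$, put
\[
G(u;\Omega):=\int_\Omega r\,\cE(u),\qquad G(u):=G(u;\Pi),\qquad X:=\Big\{u:\ G(u)+\int_\Pi\frac{\sigma^2}{r}<\infty\Big\}.
\]
Let $\cV$ be the space of divergence-free fields in $D^{1,2}(\R^3)^3$, and let $\iota:=\mathrm{diag}(1,-1,1)$.

\begin{Lem}\label{lem:Helmholtz}
(a) Every $u\in X$ is gauge equivalent to a triple for which, in the notation \eqref{eq:ansatz}, $A\in\cV$ and $\vp\in H^1_{\rm loc}(\R^3)$. The norm of $A$ and the local norms of $\vp$ are bounded in terms of $G(u)$.

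(b) If $k_n\to\infty$ and $\int_{Q(0,k_n)}\cE(u_n)$ is bounded, then, up to gauge transformations and a subsequence, $u_n\weakto u$ for some string $u$.
\end{Lem}

\begin{proof}
(a) The azimuthal field $H:=-(\curl a)\,r\nabla\theta$ belongs to $L^2(\R^3)^3$ and is divergence free. Hence there is exactly one $v\in\cV$ with $\nabla\times v=H$, and $|\nabla v|_2=|H|_2$. By uniqueness, $v$ is equivariant under rotations about the $z$-axis and $v(x)=\iota v(\iota x)$. Thus $v=v_1\nabla r+v_2\nabla z$. The field $a-(v_1,v_2)$ is curl free in $\Pi$, so it is a gradient and a gauge transformation removes it. The axis is removable for $H^1$, so $1-|\vp|$ is bounded in $H^1(\R^3)$ by \eqref{eq:Vest}. The bound on $\vp$ now follows from $|\nabla\vp|\le|D\phi|+|v||\vp|$.

(b) Extend $\curl a_n$ by zero outside $Q(0,k_n)$. Let $v_n$ be the divergence-free field on $\R^2$ with this curl, with $\nabla v_n\in L^2$ and with mean zero on $Q(0,1)$. Then $(v_n)$ is bounded in $H^1_{\rm loc}$, and $a_n-v_n$ is a gradient on $Q(0,k_n)$. We conclude as in (a).
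\end{proof}

We call the gauge in (a) the {\em Coulomb gauge}. Let $\cD_\tau$ be the completion of $\cC_0^\infty(\Pi)$ in the norm $(\int_\Pi|\nabla b|^2/r)^{1/2}$. For $b\in\cD_\tau$ we have $b\nabla\theta\in\cV$, and the Sobolev and Hardy inequalities give
\begin{equation}\label{eq:Hardy}
\|b\nabla\theta\|_{L^6(\R^3)}^2+\int_\Pi\frac{b^2}{r^3}\lesssim\int_\Pi\frac{|\nabla b|^2}{r}.
\end{equation}
Let $\cD_0$ be the space of functions in $D^{1,2}(\R^3)$ that depend only on $(r,z)$. Define
\[
\cM(\sigma,b):=\int_\Pi\frac1r\Big((1-qb)^2\sigma^2+\frac12|\nabla b|^2\Big),\qquad
\cN(\sigma,h):=\int_\Pi r\Big((1-qh)^2\sigma^2+\frac12|\nabla h|^2\Big).
\]
For the fields \eqref{eq:ansatz} we have $E_1=2\pi(G+n^2\cM)$ and $E_2=2\pi\omega^2\cN$. So the action is $2\pi$ times
\[
I(u,b,h):=G(u)+n^2\cM(\sigma,b)-\omega^2\cN(\sigma,h).
\]
For $u\in X$, the functionals $\cM(\sigma,\cdot)$ on $\cD_\tau$ and $\cN(\sigma,\cdot)$ on $\cD_0$ are continuous, coercive and strictly convex. We denote their minimizers by $b(\sigma)$, $h(\sigma)$ and their minima by $M(\sigma)$, $N(\sigma)$. Truncation shows that $0\le qb(\sigma)\le1$ and $0\le qh(\sigma)\le1$. If $q=0$, both minimizers vanish.

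\begin{Lem}\label{lem:MN}
Let $u\in X$, $b=b(\sigma)$ and $h=h(\sigma)$. Then
\begin{equation}\label{eq:axis}
N(\sigma)\lesssim G(u),\qquad \int_\Pi\frac{\sigma^2}{r}\lesssim M(\sigma)\big(1+G(u)^{2/3}\big).
\end{equation}
For $\chi\in\cC_0^\infty(\Pi)$ and $t\in\R$,
\begin{align*}
M(\sigma+t\chi)&\le M(\sigma)+2t\int_\Pi\frac1r(1-qb)^2\sigma\chi+Ct^2,\\
N(\sigma+t\chi)&\ge N(\sigma)+2t\int_\Pi r(1-qh)^2\sigma\chi-Ct^2,
\end{align*}
where $C$ depends only on $\chi$ and on an upper bound for $G(u)$.
\end{Lem}

\begin{proof}
The first bound follows from $N(\sigma)\le\cN(\sigma,0)$. For the second, write $\sigma^2\le2(1-qb)^2\sigma^2+2q^2b^2\sigma^2$. Then use H\"older's inequality in $\R^3$, \eqref{eq:Hardy} and $\int_\Pi r|\sigma|^3\lesssim G(u)$. The estimate for $M(\sigma+t\chi)$ is obtained by testing with $b$. Finally, let $h_t:=h(\sigma+t\chi)$ and $d^2:=\int_\Pi r|\nabla(h_t-h)|^2$. Since $\cN(\sigma,\cdot)$ is quadratic, $\cN(\sigma,h_t)\ge N(\sigma)+d^2/2$. Therefore
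\begin{align*}
N(\sigma+t\chi)&\ge N(\sigma)+\frac{d^2}2+2t\int_\Pi r(1-qh_t)^2\sigma\chi\\
&\ge N(\sigma)+2t\int_\Pi r(1-qh)^2\sigma\chi+\frac{d^2}2-C|t|d,
\end{align*}
and Young's inequality finishes the proof.
\end{proof}

\begin{Lem}\label{lem:Palais}
Let $u\in X$ be in the Coulomb gauge, $b\in\cD_\tau$ and $h\in\cD_0$. Suppose that the first variation of $I$ at $(u,b,h)$ vanishes in every direction with components in $\cC_0^\infty(\Pi)$. Then \eqref{eq:ansatz} is a smooth solution of \eqref{eq} with finite energy.
\end{Lem}

\begin{proof}
The fields belong to $H^1_{\rm loc}(\R^3)$ and have finite energy. Let the rotation by the angle $\vartheta$ about the $z$-axis act in the usual way on scalars and vectors, with an additional factor $e^{in\vartheta}$ on $\psi$. Consider also the involution
\[
\cS(\vp,A,\psi,B,B_0)(x):=\big(\vp,\ \iota A,\ \overline\psi,\ -\iota B,\ B_0\big)(\iota x).
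\]
These maps generate a compact group of real linear maps that preserve the action. Its fixed points are the fields \eqref{eq:ansatz}, with $B_0$ an arbitrary function of $(r,z)$. At a fixed point, the first variation does not change if a test field is replaced by its average over the group. If the test field is supported off the axis, its average has profiles in $\cC_0^\infty(\Pi)$. Hence \eqref{eq} holds weakly off the axis. (If $\omega=0$, then $B_0=0$ and the last equation is trivial.)

All terms of \eqref{eq} belong to $H^{-1}_{\rm loc}(\R^3)$ and a line has zero capacity, so \eqref{eq} holds weakly in $\R^3$. Since $\Div A=\Div B=0$, the vector $U$ of all unknowns satisfies a system $\Delta U=f(U,\nabla U)$, where $f$ is a polynomial and $|f|\lesssim1+|U|^3+|U||\nabla U|$. Thus $U\in W^{2,3/2}_{\rm loc}\subset W^{1,3}_{\rm loc}$, and then $U\in W^{2,p}_{\rm loc}$ for all $p<3$. Further iteration shows that $U$ is smooth.
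\end{proof}

\section{Analysis of straight strings}\label{sec:strings}

We use a truncated version of the usual vorticity of Ginzburg--Landau theory, cf. \cite{JaffeTaubes,SandierSerfaty}. For a triple $u$, let $\hat\phi:=\phi/\max\{|\phi|,1/2\}$ and
\[
\mu(u):=\curl\Big((1-|\hat\phi|^2)a+\im\big(\overline{\hat\phi}\,\nabla\hat\phi\big)\Big)=(1-|\hat\phi|^2)\curl a+2\im\big(\overline{D_1\hat\phi}\,D_2\hat\phi\big).
\]
By the first expression, $u_n\weakto u$ implies $\mu(u_n)\to\mu(u)$ in the sense of distributions. By the second, $\mu(u)$ is gauge invariant and
\begin{equation}\label{eq:mu}
|\mu(u)|\lesssim\cE(u).
\end{equation}
The degree of a string is $\deg u:=\frac1{2\pi}\int_{\R^2}\mu(u)$.

Let $Q$ be a square with sides of length at least $1$. If $\int_{\partial Q}\cE(u)$ is below a fixed small constant, then $|\phi|\ge1/2$ on $\partial Q$, by the one-dimensional Sobolev inequality for $1-|\phi|$. Whenever $|\phi|\ge1/2$ on $\partial Q$, Stokes' theorem gives
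\begin{equation}\label{eq:Stokes}
\int_Q\mu(u)=2\pi\deg\big(\phi/|\phi|,\partial Q\big).
\end{equation}
For a triple that is not smooth, both statements hold for almost every translate of $Q$, by mollification and Fubini's theorem.

Fix $\zeta\in\cC_0^\infty(Q(0,3/2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q(0,1)$, and put
\[
F_{p,k}(u):=\int\zeta\Big(\frac{\cdot-p}{k}\Big)\mu(u).
\]

\begin{Lem}\label{lem:profile}
(a) The degree of a string is an integer, and $T>0$.

(b) Suppose that $L_n\to\infty$, $\int_{Q(0,3L_n)}\cE(u_n)\le\Lambda$ and $|F_{0,L_n}(u_n)|\ge\pi$. Then there are $p_n\in\Z^2\cap Q(0,2L_n)$ and a string $u$ with $\deg u\ne0$ such that $u_n(p_n+\cdot)\weakto u$, up to gauge transformations and a subsequence.
\end{Lem}

\begin{proof}
We start with (b). By Fubini's theorem, there is a translate of the unit grid on which the two statements above apply, and whose cells $P\subset Q(0,3L_n)$ satisfy $\sum_P\int_{\partial P}\cE(u_n)\le4\Lambda$. Call $P$ {\em good} if $\int_P\cE(u_n)+\int_{\partial P}\cE(u_n)\le\delta_1$, and {\em bad} otherwise. If the constant $\delta_1$ is small, then every good cell satisfies $|\phi_n|\ge1/2$ on $\partial P$ and $|\int_P\mu(u_n)|<2\pi$. By \eqref{eq:Stokes},
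\begin{equation}\label{eq:good}
\int_P\mu(u_n)=0\quad\text{for every good cell }P.
\end{equation}
There are at most $5\Lambda/\delta_1$ bad cells. Along a subsequence, they form a fixed number of clusters of bounded diameter whose mutual distances tend to infinity. Enclose each cluster that meets $Q(0,2L_n)$ in a square $Q(p_n^i,k)$ made of cells, where $k$ is fixed and the cells along the boundary are good. By \eqref{eq:Stokes}, the integral of $\mu(u_n)$ over this square is $2\pi d_i$ with $d_i\in\Z$. By \eqref{eq:mu}, we may assume that $d_i$ does not depend on $n$.

The oscillation of $\zeta(\cdot/L_n)$ on each cell and on each of these squares is $O(1/L_n)$. So \eqref{eq:mu} and \eqref{eq:good} give
\[
F_{0,L_n}(u_n)=2\pi\sum_id_i\,\zeta(p_n^i/L_n)+O(1/L_n).
\]
Hence, along a subsequence, there is $i$ with $d_i\ne0$ and $p_n^i\in Q(0,3L_n/2)$. Let $p_n\in\Z^2$ be a nearest point to $p_n^i$, and let $u$ be the limit of $u_n(p_n+\cdot)$ given by Lemma \ref{lem:Helmholtz}(b). For fixed $l>k+1$ and large $n$, the same argument gives $|F_{p_n,l}(u_n)-2\pi d_i|\lesssim\Lambda/l$. Letting $n\to\infty$ and then $l\to\infty$, we obtain $\deg u=d_i$.

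For (a), apply the construction to a single string on $\R^2$. All bad cells lie in one large square, so the degree is an integer by \eqref{eq:Stokes} and \eqref{eq:good}. Then \eqref{eq:mu} implies $T>0$.
\end{proof}

\begin{Rem}\label{rem:S}
Lemma \ref{lem:profile}(b), applied to a minimizing sequence, shows that $T_0$ is attained at some $(\phi_0,a_0,0)$, which depends only on $\lambda$ and $g$. Witten's criterion asks for $\chi\in H^1(\R^2)$ with
\[
\int_{\R^2}|\nabla\chi|^2+(\beta|\phi_0|^2-\alpha)\chi^2<0.
\]
It implies (S), because then $\cT(\phi_0,a_0,t\chi)<T_0$ for small $t>0$. For example, take $\chi=(1/2-|\phi_0|)_+$. This function is not zero, since otherwise the vorticity would vanish. We find that (V) and (S) hold if $\alpha$ is large, $\beta=2\alpha$ and $\kappa>4\alpha^2/\lambda$.
\end{Rem}

\begin{Lem}\label{lem:cutoff}
For every string $u$ there are strings $u_j$ of the same degree such that $\cE(u_j)$ has compact support, $\cT(u_j)\to\cT(u)$ and $|\sigma_j|_2\to|\sigma|_2$.
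\end{Lem}

\begin{proof}
Let $\eps>0$ be small, and choose $L\ge1$ with $\int_{\{|x|>L\}}\cE(u)<\eps$. We mollify $u$ on the disc of radius $2L$ and choose $l\in(L,2L)$ with $\int_{\{|x|=l\}}\cE(u)<\eps$. After a smooth gauge transformation, the radial component of $a$ vanishes on this circle. In terms of the polar angle $\vartheta$, we have there
\[
\phi=f(\vartheta)e^{i\xi(\vartheta)},\qquad a=\big(\xi'(\vartheta)-v(\vartheta)\big)\nabla\vartheta,\qquad\sigma=\sigma_l(\vartheta),
\]
with $|1-f|\le1/2$ and $|\sigma_l|\le1/2$. Put $\chi:=(l+1-|x|)_+$, and for $|x|>l$ replace $u$ by
\[
\big((1-\chi(1-f))e^{i\xi},\ (\xi'-\chi v)\nabla\vartheta,\ \chi\sigma_l\big).
\]
The new triple is locally Lipschitz, and $\cE$ vanishes for $|x|>l+1$. In the annulus, $\cE$ is bounded by a constant times its value at the nearest point of the circle before the replacement. So $\cT$, $|\sigma|_2^2$ and, by \eqref{eq:mu}, the degree change by $O(\eps)$. The degree is an integer, so it does not change.
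\end{proof}

\begin{Lem}\label{lem:cell}
For every $\bom\in(0,m)$ there is $\delta_0>0$ such that, for every unit square $P$,
\[
\int_P\cE(u)\le\delta_0\quad\text{implies}\quad\int_P\cE(u)\ge\bom^2\int_P\sigma^2.
\]
\end{Lem}

\begin{proof}
We have $\int_P\sigma^4\lesssim\|\sigma\|^4_{H^1(P)}\lesssim\delta_0\|\sigma\|^2_{H^1(P)}$. Now use the last inequality in \eqref{eq:Vest}.
\end{proof}

The rest of this section is needed only for Theorem \ref{th:neutral}, and we assume that $4\beta^2>\lambda\kappa$. Then $\gamma:=(m^2-\omega_0^2)/2>0$, and
\begin{equation}\label{eq:W}
W:=V-\omega_0^2\sigma^2=\frac14\big(\sqrt\lambda\,(1-|\phi|^2)-\sqrt\kappa\,\sigma^2\big)^2+2\gamma|\phi|^2\sigma^2\ge0.
\end{equation}
As a function of $(|\phi|,|\sigma|)$, $W$ vanishes exactly at the two wells $(1,0)$ and $(0,\sigma_0)$, where $\sigma_0^4=\lambda/\kappa$. It is bounded below by a positive multiple of the squared distance to the wells. For a string $u$, put
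\[
K(u):=\int_{\R^2}\big(\cE(u)-V\big),\qquad S(u):=\cT(u)-\omega_0^2|\sigma|_2^2=K(u)+\int_{\R^2}W.
\]
For $\Sigma>0$, let $S_0(\Sigma)$ be the infimum of $S$ over all strings with $|\sigma|_2^2=\Sigma$. Let $S_1(\Sigma)\ge S_0(\Sigma)$ be the infimum over those of nonzero degree.

\begin{Lem}\label{lem:S}
There is $c_0>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $K(u)<c_0$, then $S(u)\ge\gamma|\sigma|_2^2$.
\item[(b)] If $\deg u\ne0$, then $S(u)\ge c_0$.
\item[(c)] $S_0(\Sigma)=O(\sqrt\Sigma)$ and $S_1(\Sigma)-S_0(\Sigma)\to0$ as $\Sigma\to\infty$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) follows from $W\ge2\gamma\sigma^2-C\sigma^4$ and $|\sigma|_4^4\lesssim|\sigma|_2^2|\nabla\sigma|_2^2$. Let $\deg u\neq0$. Either $S(u)\ge K(u)\ge c_0$, or (a) gives $T\le\cT(u)\le(1+\omega_0^2/\gamma)S(u)$. So (b) holds after decreasing $c_0$.

For the first claim in (c), take $a=0$. Let $(\phi,\sigma)$ equal $(0,\sigma_0)$ on a disc and pass linearly to $(1,0)$ across an annulus of width $1$.

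For the second claim, fix $l\ge1$ and $\eps\in(0,1)$. By the diamagnetic inequality, there is a string $u=(f,0,\sigma)$ with $f,\sigma\ge0$, $|\sigma|_2^2=\Sigma$ and $S(u)\le S_0(\Sigma)+\eps$. Tile the plane by squares $P$ of side $4l$, and let $S_P$ be the contribution of $P$ to $S(u)$. By the Poincar\'e inequality and the lower bound for $W$, the pair $(f,\sigma)$ lies within $C_l\sqrt{S_P}$ of one of the wells in $H^1(P)$. If this well is $(1,0)$, or if $S_P>\eps$, then $\int_P\sigma^2\le C_{l,\eps}S_P$. Since $S(u)=O(\sqrt\Sigma)$, this cannot be true of all squares when $\Sigma$ is large. So on some square, say $P=Q(0,2l)$, the pair lies within $C_l\sqrt\eps$ of $(0,\sigma_0)$.

Put $\tilde f:=(1-\zeta(\cdot/l))f$. Let $\vartheta$ be the polar angle, and let $\chi$ be a smooth function that vanishes near $0$ and equals $1$ on $[1,\infty)$. The string
\[
\tilde u:=\big(\tilde fe^{i\vartheta},\ \tilde a,\ \sigma\big),\qquad\tilde a:=\chi(|x|/l)\nabla\vartheta,
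\]
has $\mu(\tilde u)=\curl\tilde a$, so its degree is $1$. Moreover, $S(\tilde u)\le S(u)+C_l\sqrt\eps+Cl^{-2}$. It remains to let $\Sigma\to\infty$, $\eps\to0$ and $l\to\infty$, in this order.
\end{proof}

The next lemma says that a large amount of condensate binds the vortex.

\begin{Lem}\label{lem:binding}
There is $\Sigma_0>0$ with the following property. Let $u$ be a string with $\deg u\ne0$, and let $u_n'$ be strings with $|\sigma_n'|_2^2\to\Sigma'$ and $S(u_n')\to S'$. If
\[
\Sigma:=|\sigma|_2^2+\Sigma'\ge\Sigma_0\qquad\text{and}\qquad S(u)+S'\le S_1(\Sigma),
\]
then $\Sigma'=S'=0$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:S}(c), we can choose $\Sigma_0$ so that $S_1(\Sigma)\le\gamma\Sigma/2$ and $S_1(\Sigma)-S_0(\Sigma)<c_0/2$ for $\Sigma\ge\Sigma_0$. Put $t:=|\sigma|_2^2/\Sigma\in[0,1]$. If $t>0$, we test $S_0(\Sigma)$ with $(|\phi|,0,\sigma)(\sqrt t\,\cdot)$ and obtain
\[
d:=S(u)-tS_0(\Sigma)\ge(1-t)K(u).
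\]
For $t=0$ this is obvious. The same argument for $u_n'$ gives
\[
d':=S'-(1-t)S_0(\Sigma)\ge t\limsup_nK(u_n').
\]
Thus $d,d'\ge0$ and $d+d'<c_0/2$.

If $K(u)<c_0$, then $S(u)\ge\gamma t\Sigma\ge2tS_0(\Sigma)$, and so $d\ge S(u)/2\ge c_0/2$, which is impossible. Hence $K(u)\ge c_0$, and this forces $t>1/2$. It follows that $K(u_n')<c_0$ for large $n$, and so $S'\ge\gamma\Sigma'$.

On the other hand, dilating $u$ itself by the factor $t^{-1/2}\ge1$ preserves the degree and does not increase $K$. Therefore $S_1(\Sigma)\le S(u)/t$, and
\[
S'\le(1-t)S_1(\Sigma)\le\gamma\Sigma'/2.
\]
The two bounds for $S'$ give the claim.
\end{proof}

\section{Vortons}\label{sec:vortons}

We treat both existence statements together. Let $R_n$ be as in the theorems, and put $L_n:=\lfloor\sqrt{R_n}\rfloor$. The first coordinate of a point $p\in\Pi$ is denoted by $r_p$.

{\em Charged case.} Under the assumptions of Theorem \ref{th:charged}, fix $\bom\in(|\omega|,m)$ and $T_1\in(T,T_0)$, and let $\delta_0$ be given by Lemma \ref{lem:cell}. Define
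\[
J_n(u):=G(u)+n^2M(\sigma)-\omega^2N(\sigma),\qquad c:=2T.
\]
We call $p\in\Z^2$ a {\em centre} of $u\in X$ if
\[
|F_{p,L_n}(u)|>\pi,\qquad R_n/2<r_p<2R_n,\qquad G(u)<T_1r_p.
\]

{\em Neutral case.} Let $q=0$, $4\beta^2>\lambda\kappa$ and $\omega_0<\omega_1<\bom<m$. Let $\delta_0$ be given by Lemma \ref{lem:cell}, and put $\delta:=\delta_0/(2m)$. Here we prescribe the charge instead of the frequency. For a number $s>0$ to be fixed below, define
\[
J_n(u):=G(u)+n^2M(\sigma)+\frac{s^2n^2}{N(\sigma)},\qquad
c:=\inf_{\rho,\Sigma>0}\Big(\rho S_1(\Sigma)+\frac\Sigma\rho+\omega_0^2\rho\Sigma+\frac{s^2}{\rho\Sigma}\Big),
\]
with $J_n(u)=\infty$ if $\sigma=0$. We call $p\in\Z^2$ a {\em centre} of $u\in X$ if
\[
|F_{p,L_n}(u)|>\pi,\qquad r_p>R_n,\qquad G\big(u;\Pi\setminus Q(p,L_n)\big)<\delta R_n.
\]
To fix $s$, take $\rho=\sqrt s$ and $\Sigma=\sqrt s/\omega_0$. Lemma \ref{lem:S}(c) then gives $c\le2\omega_0s+O(s^{3/4})$ as $s\to\infty$. Suppose that $\rho>0$, $\Sigma\ge0$ and $0\le\nu\le\delta/\omega_0^2$ satisfy
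\begin{equation}\label{eq:s1}
c_0\rho+\frac\Sigma\rho+\omega_0^2(\rho\Sigma+\nu)+\frac{s^2}{\rho\Sigma+\nu}\le c+1.
\end{equation}
With $y:=\rho\Sigma+\nu$, the last two terms on the left add up to $2\omega_0s+(\omega_0\sqrt y-s/\sqrt y)^2$. Hence $\rho\Sigma=(1+O(s^{-1/8}))s/\omega_0$ and $\rho+\Sigma/\rho=O(s^{3/4})$. In particular, $\Sigma\gtrsim s^{1/4}$ and $\rho^2\gtrsim s^{1/4}$. We fix $s$ so large that \eqref{eq:s1} implies
\begin{equation}\label{eq:s2}
\rho\ge2,\qquad\Sigma\ge\Sigma_0,\qquad\frac{s}{\rho\Sigma}\le\omega_1.
\end{equation}

In both cases, let $\cA_n$ be the set of all $u\in X$ that have a centre, and let $c_n:=\inf_{\cA_n}J_n$. By \eqref{eq:axis}, $c_n>-\infty$. Both $\cA_n$ and $J_n$ are invariant under gauge transformations and under integer translations in $z$. We call $u\in\cA_n$ an {\em almost minimizer} if $J_n(u)\le c_n+1$.

\begin{Lem}\label{lem:upper}
$\limsup_nc_n/R_n\le c$.
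\end{Lem}

\begin{proof}
By Lemma \ref{lem:cutoff}, it is enough to use strings $u$ of nonzero degree for which $\cE(u)$ is supported in a disc of some radius $l$ about the origin. Let $p_n:=(\lfloor\rho R_n\rfloor,0)$, and let $u_n$ be the restriction of $u(\cdot-p_n)$ to $\Pi$. For large $n$ we have $u_n\in X$, $F_{p_n,L_n}(u_n)=2\pi\deg u$ and $G(u_n)=\rho R_n\cT(u)+O(1)$.

In the charged case take $\rho=1$ and $\cT(u)<T_1$. Then $p_n$ is a centre of $u_n$. Let $qb$ equal $1$ for $|p-p_n|\le l$, vanish for $|p-p_n|\ge R_n/\log R_n$, and be harmonic in between. By \eqref{eq:Rn},
\[
n^2M(\sigma_n)\le n^2\cM(\sigma_n,b)=(1+o(1))\frac{\pi n^2}{q^2R_n\log R_n}=(T+o(1))R_n.
\]
Since $N\ge0$, we get $\limsup_nc_n/R_n\le\cT(u)+T$, and we let $\cT(u)\to T$.

In the neutral case, put $\Sigma:=|\sigma|_2^2$. Then
\[
\frac{J_n(u_n)}{n}\to\rho S(u)+\frac\Sigma\rho+\omega_0^2\rho\Sigma+\frac{s^2}{\rho\Sigma}.
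\]
We can choose $\rho$ and $u$ so that this limit is arbitrarily close to $c$. Then \eqref{eq:s1} holds with $\nu=0$. So $\rho\ge2$, and $p_n$ is a centre of $u_n$.
\end{proof}

Now let $u_n\in\cA_n$ be almost minimizers, for $n$ in some infinite set. We pass to subsequences without further mention. By Lemma \ref{lem:upper}, and in the charged case also by \eqref{eq:axis} and the definition of a centre,
\begin{equation}\label{eq:apriori}
G(u_n)+n^2M(\sigma_n)\lesssim R_n.
\end{equation}
Let $\tilde p_n$ be a centre of $u_n$. By \eqref{eq:mu} we have $r_{\tilde p_n}\lesssim G(u_n)$, so $r_{\tilde p_n}$ is comparable to $R_n$. Hence the integrals of $\cE(u_n)$ over $Q(\tilde p_n,7L_n)$ are bounded. Lemma \ref{lem:profile} provides points $p_n\in\Z^2\cap Q(\tilde p_n,2L_n)$ and a string $u=(\phi,a,\sigma)$ such that, up to gauge transformations and with $r_n:=r_{p_n}$,
\begin{equation}\label{eq:profile}
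u_n(p_n+\cdot)\weakto u,\qquad\deg u\ne0,\qquad r_n/R_n\to\rho\in(0,\infty).
\end{equation}
The next two lemmas show that this string accounts for all of $G(u_n)$.

\begin{Lem}\label{lem:charged}
In the charged case, $\sigma\ne0$, $\rho=1$, $\cT(u)=T$ and $G(u_n)/R_n\to T$.
\end{Lem}

\begin{proof}
By lower semicontinuity, $G(u_n)/R_n\to\rho\cT(u)+\tau$ for some $\tau\ge0$. The definition of a centre gives $\cT(u)\le T_1<T_0$, and so $\sigma\neq0$.

We first estimate $M_n:=M(\sigma_n)$ from below. By \eqref{eq:apriori} and \eqref{eq:Rn}, $r_nM_n\lesssim1/\log R_n\to0$. Let $b_n:=b(\sigma_n)$. For every fixed $k$,
\[
\int_{Q(p_n,k)}(1-qb_n)^2\sigma_n^2+|\nabla b_n|^2\lesssim r_nM_n\to0.
\]
Thus $qb_n(p_n+\cdot)$ converges in $H^1_{\rm loc}$ to a constant, which equals $1$ because $\sigma\ne0$. In particular, the mean of $qb_n$ over the unit circle about $p_n$ tends to $1$. Fix $\eps\in(0,1/2)$. By \eqref{eq:Hardy},
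\[
\int_{\{|p-p_n|<\eps r_n\}}b_n^2\lesssim r_n^3M_n=o(r_n^2).
\]
So there are radii $t_n\in(\eps r_n/2,\eps r_n)$ such that the mean of $b_n$ over the circle of radius $t_n$ about $p_n$ tends to $0$. The Cauchy--Schwarz inequality along rays gives
\[
M_n\ge\frac{1}{2(1+\eps)r_n}\int_{\{1<|p-p_n|<t_n\}}|\nabla b_n|^2\ge\frac{\pi-o(1)}{(1+\eps)q^2r_n\log t_n}.
\]
Since $\log t_n/\log R_n\to1$ and $\eps$ is arbitrary,
\begin{equation}\label{eq:Mlower}
\liminf_n\frac{n^2M_n}{R_n}\ge\frac T\rho.
\end{equation}

Next we estimate $N(\sigma_n)$ from above. By \eqref{eq:axis},
\[
\int_{\{r<L_n\}}r\sigma_n^2\le L_n^2\int_\Pi\frac{\sigma_n^2}{r}\lesssim R_nM_nR_n^{2/3}=o(R_n).
\]
Fix an integer $k$. Among the cells $P$ of the grid $\Z^2$ that lie in $\{r\ge L_n\}$, mark those for which $\int_P\cE(u_n)>\delta_0$, and those that make up $Q(p_n,k)$. Let $y_i$ be the midpoints of the marked cells. By \eqref{eq:apriori}, $\sum_ir_{y_i}\le C_kR_n$. Let $\chi_n$ equal $1$ on the unit disc, vanish outside the disc of radius $L_n/2$, and be harmonic in between. Put $qh:=\max_i\chi_n(\cdot-y_i)$. Then $qh=1$ on the marked cells, and
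\[
\int_\Pi r|\nabla h|^2\lesssim\sum_i\frac{r_{y_i}}{\log L_n}=o(R_n).
\]
Lemma \ref{lem:cell} applies to the unmarked cells in $\{r\ge L_n\}$, and on each of them $r$ is constant up to a factor $1+O(1/L_n)$. Therefore
\[
N(\sigma_n)\le\cN(\sigma_n,h)\le\bom^{-2}G\big(u_n;\Pi\setminus Q(p_n,k)\big)+o(R_n).
\]
Letting $n\to\infty$ and then $k\to\infty$, we obtain $\limsup_nN(\sigma_n)/R_n\le\tau/\bom^2$. Together with Lemma \ref{lem:upper} and \eqref{eq:Mlower}, this gives
\[
2T\ge\rho\cT(u)+\frac T\rho+\Big(1-\frac{\omega^2}{\bom^2}\Big)\tau.
\]
As $\cT(u)\ge T$, we conclude that $\rho=1$, $\cT(u)=T$ and $\tau=0$.
\end{proof}

\begin{Lem}\label{lem:neutral}
In the neutral case, $\sigma\ne0$, $\rho\ge2$, $G(u_n)/n\to\rho\cT(u)$ and $\lim_nsn/N(\sigma_n)\le\omega_1$.
\end{Lem}

\begin{proof}
Write $Q_n(k):=Q(p_n,k)$. By a diagonal argument and the pigeonhole principle, there are integers $k_n\to\infty$ with $k_n\le L_n$, and integers $l_n\in[4L_n,5L_n]$, such that $\int_{Q_n(k_n)}\sigma_n^2\to|\sigma|_2^2$ and the integrals of $\cE(u_n)$ over the two frames
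\[
Q_n(k_n+1)\setminus Q_n(k_n),\qquad Q_n(l_n)\setminus Q_n(l_n-1)
\]
tend to $0$. Let $\chi_n$ be $1$-Lipschitz, equal to $1$ between the frames, and equal to $0$ on $Q_n(k_n)$ and outside $Q_n(l_n)$. Consider the strings
\[
u_n':=\big(1-\chi_n(1-|\phi_n|),\ 0,\ \chi_n\sigma_n\big).
\]
By \eqref{eq:Vest} we have $\cE(u_n')\lesssim\cE(u_n)$ on the frames, and $\cE(u_n')\le\cE(u_n)$ between them. Let $|\sigma_n'|_2^2\to\Sigma'$ and $S(u_n')\to S'$. Using \eqref{eq:W} and lower semicontinuity, we find
\[
\Sigma:=\lim_n\int_{Q_n(l_n)}\sigma_n^2=|\sigma|_2^2+\Sigma',\qquad
\overline S:=\lim_n\int_{Q_n(l_n)}\big(\cE(u_n)-\omega_0^2\sigma_n^2\big)\ge S(u)+S'.
\]

The set $\Omega_n:=\Pi\setminus Q_n(l_n)$ is a union of cells of the grid $\Z^2$ and does not meet $Q(\tilde p_n,L_n)$. So $G(u_n;\Omega_n)<\delta n$. Put
\[
\nu:=\lim_n\frac1n\int_{\Omega_n}r\sigma_n^2,\qquad\tau:=\lim_n\frac1n\int_{\Omega_n}\Big(r\,\cE(u_n)+\frac{n^2\sigma_n^2}{r}\Big).
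\]
Then $\nu\le\delta/\omega_0^2$ by \eqref{eq:W}. We claim that $\tau\ge\bom^2\nu$. On a cell contained in $\{r\le n/m\}$ we have $n^2/r\ge m^2r$. On any other cell $P\subset\Omega_n$ we have $r\ge n/(2m)$ for large $n$. Hence $\int_P\cE(u_n)\le2m\delta=\delta_0$, and Lemma \ref{lem:cell} applies. This proves the claim.

Lemma \ref{lem:upper} now gives
\begin{equation}\label{eq:limit}
\rho\overline S+\frac\Sigma\rho+\omega_0^2\rho\Sigma+\tau+\frac{s^2}{\rho\Sigma+\nu}\le c.
\end{equation}
Since $\overline S\ge c_0$ and $\tau\ge\omega_0^2\nu$, we have \eqref{eq:s1}, and hence \eqref{eq:s2}. By convexity,
\[
\frac{s^2}{\rho\Sigma+\nu}\ge\frac{s^2}{\rho\Sigma}-\omega_1^2\nu\ge\frac{s^2}{\rho\Sigma}-\frac{\omega_1^2}{\bom^2}\tau.
\]
We insert this into \eqref{eq:limit} and use the definition of $c$. The result is
\[
\rho\big(\overline S-S_1(\Sigma)\big)+\Big(1-\frac{\omega_1^2}{\bom^2}\Big)\tau\le0.
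\]
Thus $S(u)+S'\le\overline S\le S_1(\Sigma)$, and Lemma \ref{lem:binding} yields $\Sigma'=S'=0$. Then $|\sigma|_2^2=\Sigma>0$, so that $S(u)\ge S_1(\Sigma)$. It follows that $\overline S=S(u)=S_1(\Sigma)$ and $\tau=\nu=0$. Consequently $G(u_n)/n\to\rho\cT(u)$ and $sn/N(\sigma_n)\to s/(\rho\Sigma)\le\omega_1$.
\end{proof}

We restate these two lemmas in a form that is uniform over all almost minimizers.

\begin{Lem}\label{lem:uniform}
For every $\eta>0$ there are $k$ and $n_0$ such that, for $n\ge n_0$, every almost minimizer $u\in\cA_n$ admits a point $p\in\Z^2$ with the following properties.
\begin{itemize}
\item[(i)] $G(u;\Pi\setminus Q(p,k))\le\eta R_n$.
\item[(ii)] $|F_{p,k}(u)|\ge6$, $|F_{p,L_n}(u)|\ge6$ and $\int_{Q(p,k)}\sigma^2\ge1/k$.
\item[(iii)] In the charged case, $|r_p-R_n|\le\eta R_n$ and $G(u)\le(T+\eta)r_p$. In the neutral case, $r_p>R_n$ and $sn/N(\sigma)\le\bom$.
\end{itemize}
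\end{Lem}

\begin{proof}
Suppose not. Then for every integer $k$ there are $n=n(k)$ with $L_n\ge k$ and an almost minimizer $u_n$ that admits no such point. Take $p_n$ and $u$ as in \eqref{eq:profile}. By Lemmas \ref{lem:charged} and \ref{lem:neutral}, $G(u_n)/R_n\to\rho\cT(u)$. Hence, for every fixed $l$,
\[
\limsup_{k\to\infty}\frac1{R_n}G\big(u_n;\Pi\setminus Q(p_n,l)\big)\le\rho\int_{\R^2\setminus Q(0,l)}\cE(u).
\]
The right-hand side tends to $0$ as $l\to\infty$. This gives (i) for large $k$. Combined with \eqref{eq:mu} and $F_{p_n,l}(u_n)\to F_{0,l}(u)$, it also shows that $F_{p_n,k}(u_n)$ and $F_{p_n,L_n}(u_n)$ tend to $2\pi\deg u$. The remaining properties follow directly from the two lemmas. So $p_n$ satisfies (i)--(iii) for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:charged} and of existence in Theorem \ref{th:neutral}]
We may assume that $\eta$ is small. In particular, $\eta<\min\{1/2,T_1-T\}$ in the charged case and $\eta<\delta$ in the neutral case. Take $k$ and $n_0$ from Lemma \ref{lem:uniform}, increase $n_0$ so that $L_n\ge k$ for $n\ge n_0$, and fix $n\ge n_0$.

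Let $(u_j)\subset\cA_n$ be almost minimizers with $J_n(u_j)\to c_n$, and let $p_j$ be the corresponding points. The sequences $G(u_j)$ and $M(\sigma_j)$ are bounded, and $r_{p_j}\lesssim G(u_j)$ by (ii) and \eqref{eq:mu}. After translating in $z$ and passing to a subsequence, $p_j=p=(r_n,0)$ for all $j$. Put each $u_j$ in the Coulomb gauge. By Lemma \ref{lem:Helmholtz}(a) and \eqref{eq:axis}, we may assume that
\[
u_j\weakto u\in X,\qquad b(\sigma_j)\weakto b\ \text{ in }\cD_\tau,\qquad h(\sigma_j)\weakto h\ \text{ in }\cD_0,
\]
where $u$ is in the Coulomb gauge. In the neutral case we may also assume that $sn/N(\sigma_j)$ converges. We call its limit $\omega$, so that $0\le\omega\le\bom$. Properties (i) and (ii) pass to the limit $u$.

Let $w$ be a triple with components in $\cC_0^\infty(\Pi)$. For $|t|\le1$ we have
\[
|G(u_j+tw;\Omega)-G(u_j;\Omega)|\le C|t|,
\]
uniformly in $j$ and $\Omega$. Moreover, $F_{p,L_n}(u_j+tw)\to F_{p,L_n}(u+tw)$, and this limit is continuous in $t$. By (i)--(iii), for every small $t$ the point $p$ is therefore a centre of $u_j+tw$ when $j$ is large. Hence
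\[
0\le\liminf_j\big(J_n(u_j+tw)-J_n(u_j)\big)\le t\,\partial_uI(u,b,h)[w]+Ct^2.
\]
For the second inequality we used Lemma \ref{lem:MN}, in the neutral case the Taylor expansion of $1/N$, and the strong convergence of all profiles in every $L^l_{\rm loc}(\Pi)$, $l<\infty$. Since $t$ may have either sign, $\partial_uI(u,b,h)[w]=0$. The Euler--Lagrange equations for $b(\sigma_j)$ and $h(\sigma_j)$ also pass to the limit. By Lemma \ref{lem:Palais}, $(u,b,h)$ defines a smooth solution of \eqref{eq} with finite energy.

By (ii), $\sigma\not\equiv0$. By (i), $\int_{Q(p,2k)\setminus Q(p,k)}\cE(u)\le C\eta$, with $C$ independent of $\eta$ and $n$. So there is $l\in(k,2k)$ with $\int_{\partial Q(p,l)}\cE(u)\le C\eta$, and \eqref{eq:mu} gives
\[
\Big|\int_{Q(p,l)}\mu(u)-F_{p,k}(u)\Big|\le C\eta.
\]
For small $\eta$ it follows that $|\phi|\ge1/2$ on $\partial Q(p,l)$ and, by \eqref{eq:Stokes}, that $\phi$ has nonzero winding number there. Thus the solution is a vorton and satisfies \eqref{eq:ring}. By (ii) and \eqref{eq:mu}, its energy is at least $2\pi G(u)\gtrsim r_n$, which tends to infinity with $n$.

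In the neutral case, $r_n\lesssim G(u)\le c_n\le(c+1)n$ for large $n$. The inequality $\omega>\omega_0$ is proved below.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:neutral}]
Let $q=0$ and consider any vorton. The fields $B$ and $B_0$ decouple. In this proof $D=\nabla-iA$ acts on functions on $\R^3$, $A_{jk}:=\partial_jA_k-\partial_kA_j$, and
\[
\ell:=|D\vp|^2+|\nabla\psi|^2+\frac{|\nabla\times A|^2}{2g^2}+V-\omega^2|\psi|^2.
\]
Pull back $\vp$, $\psi$ and the one-form $A$ by the flow of a field $Z\in\cC_0^\infty(\R^3)^3$. The action is stationary under this variation, so
\[
\int_{\R^3}\ell\Div Z-\sum_{j,k}\Big(2\re\big(\overline{D_j\vp}D_k\vp+\overline{\partial_j\psi}\partial_k\psi\big)+\frac1{g^2}\sum_lA_{jl}A_{kl}\Big)\partial_jZ_k\,dx=0.
\]
Take $Z=\chi(x/R)(x_1,x_2,0)$, where $\chi\in\cC_0^\infty(\R^3)$ equals $1$ near $0$, and let $R\to\infty$. All the densities are integrable. The terms containing $\nabla\times A$ add up to $-A_{12}^2/g^2$, which vanishes because $A$ is of TM type. We are left with
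\begin{equation}\label{eq:Pohozaev}
\int_{\R^3}|D_3\vp|^2+|\partial_3\psi|^2+V-\omega^2|\psi|^2\,dx=0.
\end{equation}
Since $0\neq\psi\in L^2(\R^3)$, we have $\partial_3\psi\not\equiv0$. So $V-\omega^2|\psi|^2$ is negative somewhere. If $4\beta^2>\lambda\kappa$, this implies $|\omega|>\omega_0$ by \eqref{eq:W}, as was claimed above.

If $4\beta^2\le\lambda\kappa$, then $V\ge m^2|\psi|^2$ by \eqref{eq:Vid}, and so $|\omega|>m$. The second equation in \eqref{eq} reads
\[
-\Delta\psi+U\psi=(\omega^2-m^2)\psi,\qquad U:=\frac\kappa2|\psi|^2-\beta(1-|\vp|^2).
\]
By \eqref{eq:Vest}, $\psi\in H^1(\R^3)$ and $U\in L^2(\R^3)$. Koch and Tataru \cite{KochTataru} proved that $-\Delta+U$ has no positive eigenvalue if $U\in L^{(d+1)/2}(\R^d)$ and $d\ge2$. With $d=3$ we obtain $\psi=0$, a contradiction. Hence no vorton exists in this case.
\end{proof}

\begin{Rem}
The argument gives no estimate of $n_0$, so it does not reach the thick vortons with small $n$ computed in \cite{RaduVolkov,GRV}. In Theorem \ref{th:charged} we expect the radius to be exponentially large in $q^{-2}$ when $q$ is small, and we make no claim that springs of a realistic size exist. We have not proved that the solutions are stable. The nonexistence statement in Theorem \ref{th:neutral} concerns only fields of the form \eqref{eq:ansatz}.
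\end{Rem}

\end{document}
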